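\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Optimal entanglement protection by a single local unitary in qubit and higher-dimensional systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local unitary operations applied during amplitude damping can delay or avoid Entanglement Sudden Death (ESD). This has been shown for particular states and particular pulses. Here, we optimize over all pulse sequences and all continuous local driving, for arbitrary initial states. We prove that any controlled evolution of a damped qubit, at any temperature, is a probabilistic mixture of free decays of the same duration, each preceded and followed by one unitary. Hence, for any number of qubits, every convex entanglement measure is maximized at a given time by a single local unitary applied at the start. A similar decomposition shows that one pulse gives the longest entanglement lifetime for V-type atoms of any dimension with equal decay rates. For every qubit-qutrit state at zero temperature, with arbitrary decay rates, we obtain the maximal lifetime, a pulse that attains it, and a necessary and sufficient condition for avoiding ESD. These results are evaluated in closed form for the two families of states studied by Singh and Sinha. For two qutrits, one pulse avoids ESD for every one-copy distillable state.
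\end{abstract}

\section{Introduction}

Entanglement is a basic resource of quantum information processing \cite{HHHH}, and it is degraded whenever the systems that carry it exchange energy with their surroundings. Under an Amplitude Damping Channel (ADC), it can vanish at a finite time even though the coherence of each subsystem decays only exponentially \cite{YE04}. This effect, Entanglement Sudden Death (ESD), has been observed experimentally \cite{Almeida}; see \cite{HX} for a recent account.

Local Unitary Operations (LUOs) are an inexpensive remedy. They leave the present amount of entanglement unchanged but alter its later decay. Yu and Eberly noticed that a preparatory LUO can remove ESD \cite{YE07}. Rau, Ali and Alber showed that a NOT operation during the decay of two qubits can hasten, delay or avoid it \cite{RAA}, and the idea was extended to thermal baths \cite{AAR} and to an optical setup \cite{SPRS}. Singh and Sinha \cite{SS} carried it to higher dimensions. They applied one permutation of the atomic levels to two families of qubit-qutrit states and one family of two-qutrit states, and found the times at which it helps.

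Later work has remained with special states or special controls. Behera \emph{et al.}\ \cite{Behera} demonstrated the single-NOT scheme experimentally. For the states $\alpha|00\rangle+\beta|11\rangle$, they compared it with cascaded NOT operations and with a class of other rotations, and found it to be the best of these. Abhignan \emph{et al.}\ \cite{Abhignan} treated Bell- and GHZ-type states of up to four qubits. Gatto, De Pasquale and Giovannetti \cite{Gatto} found numerically that constant driving shortens the time for which a damped qubit can hold entanglement. Without control during the decay, the best initial local basis \cite{Varela} and the most robust two-qubit state \cite{FFK} have been studied. Controlled channels have also been investigated as Lie semigroups \cite{ODS}. To our knowledge, none of these works determines what unrestricted local unitary control can achieve for a general state.

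Suppose that Alice and Bob store a known entangled state in two decaying atoms. Each may apply any number of pulses, or any time-dependent Hamiltonian, to their own atom. How long can they keep the state entangled, and how complicated is the best protocol? We show that it is as simple as possible. The reason is an exact identity: two periods of damping separated by any unitary can be rewritten as a sum of two uninterrupted decays of the same total duration. Repeated use of this identity moves every pulse to the beginning or the end of the evolution.

The identity concerns the channel itself, so our main conclusions do not need a computable separability criterion. For explicit lifetimes we use the partial transpose. A state with Negative Partial Transpose (NPT) is entangled, and in dimensions $2\otimes2$ and $2\otimes3$ a state with Positive Partial Transpose (PPT) is separable \cite{Peres,HHH96}.

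Section~\ref{S2} describes the noise and the controls. Section~\ref{S3} reduces arbitrary control to a single LUO. Section~\ref{S4} solves the qubit-qutrit problem for all states, and section~\ref{S5} evaluates the solution for the states of \cite{SS}. Two qutrits are treated in section~\ref{S6}. Section~\ref{S7} summarizes the results and compares them with other protection schemes.

\section{Physical Model}\label{S2}

Each subsystem is an atom with a ground level $|0\rangle$ and excited levels $|1\rangle,\dots,|d-1\rangle$, coupled to its own Markovian bath. At zero temperature, level $j$ decays to the ground level at the rate $\Gamma_j$. This is a qubit for $d=2$ and a V-type qutrit for $d=3$. The free evolution $\cA_t$ has the Kraus operators
\begin{equation}
M_0=|0\rangle\langle0|+\sum_{j\ge1}e^{-\Gamma_jt/2}|j\rangle\langle j|,\qquad
M_j=\sqrt{1-e^{-\Gamma_jt}}\;|0\rangle\langle j|\quad(j\ge1).
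\label{kraus}
\end{equation}

We write $\Ad_F(X)=FXF^\dagger$. When $F$ need not be unitary, we call it a filter. For a unit vector $a$, let $P_a=|a\rangle\langle a|$ and $Q_a=I-P_a$. If all the rates equal $\Gamma$, we put $\eta=e^{-\Gamma t}$ and $p=1-\eta$, and define damping towards $a$ by
\begin{equation}
\cA^a_t(X)=K_aXK_a+p\,\Tr(Q_aX)\,P_a,\qquad K_a=P_a+\sqrt{\eta}\,Q_a .
\label{Aa}
\end{equation}
For any unitary $U$ with $Ua=|0\rangle$,
\begin{equation}
\cA_t^a=\Ad_{U^\dagger}\circ\,\cA_t\circ\Ad_U .
\label{conj}
\end{equation}
Thus $\cA_t^a$ is one initial pulse, free decay, and a final unitary that has no effect on entanglement.

For a qubit we also allow a bath at finite temperature, which gives the generalized ADC. If $\hat a$ is the Bloch vector of $a$, this channel acts on Bloch vectors as
\begin{equation}
\cA^a_t:\ \vec r\mapsto T_a\vec r+\mu\,p\,\hat a,\qquad
T_a=\sqrt\eta\,I+(\eta-\sqrt\eta)\,\hat a\hat a^{T}.
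\label{gad}
\end{equation}
Here $\mu\in[0,1]$ is the equilibrium polarization and $\Gamma$ is the sum of the upward and downward rates. Equation~(\ref{conj}) still holds, and $\mu=1$ gives back (\ref{Aa}).

A \emph{control} is a piecewise continuous path $W(s)$ of unitaries on one subsystem. Its jumps are instantaneous pulses, and its continuous part describes Hamiltonian driving of any strength. As in \cite{RAA,SS,Gatto}, the control does not modify the dissipator. In the frame that moves with the control, the atom at time $s$ decays towards $a(s)=W(s)^\dagger|0\rangle$. For equal rates, a finite pulse sequence therefore produces the channel
\begin{equation}
\Lambda_t=\Ad_{W(t)}\circ\,\cA^{a_k}_{t_k}\circ\cdots\circ\cA^{a_1}_{t_1},\qquad t_1+\dots+t_k=t .
\label{seq}
\end{equation}
Every other control gives a limit of such channels with the same $t$. To see this, approximate $a(s)$ by step functions. The generator of (\ref{Aa}) or (\ref{gad}) is continuous in $a$, so the solutions converge by Gr\"onwall's inequality.

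The parties choose their controls freely. The \emph{lifetime} is the supremum of the times at which their state is entangled, and ESD is \emph{avoided} if it is infinite. If control becomes available only at a time $t_n$, all results below apply with $\rho(t_n)$ as the initial state.

\section{Reduction of arbitrary control to a single LUO}\label{S3}

\subsection{One LUO applied during the decay}

\begin{lemma}\label{L1}
Consider equal rates at zero temperature, in any dimension. Let $a,b$ be unit vectors, let $t_1,t_2>0$, and put $t=t_1+t_2$. There are a unit vector $n$ and operators $F_1,F_2$ such that
\begin{equation}
\cA^b_{t_2}\circ\cA^a_{t_1}=\Ad_{F_1}\circ\,\cA^a_t+\Ad_{F_2}\circ\,\cA^n_t .
\label{key}
\end{equation}
For a qubit, $F_1=\sqrt{1-w}\,V_1$ and $F_2=\sqrt w\,V_2$, where $V_1,V_2$ are unitary and $0\le w\le1$. The qubit identity holds at every temperature, with the same $n$, $w$, $V_1$ and $V_2$.
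\end{lemma}

\begin{proof}
Let $\eta_i=e^{-\Gamma t_i}$ and $p_i=1-\eta_i$, so that $\eta=\eta_1\eta_2$ and $p=p_1+\eta_1p_2$. Put
\[
K_1=P_a+\sqrt{\eta_1}\,Q_a,\qquad K_2=P_b+\sqrt{\eta_2}\,Q_b .
\]
The symbols $K_a$ and $K_n$ refer to the total time $t$. After changing the phase of $b$, there are a unit vector $a'\perp a$ and a number $\xi\in[0,1]$ with $b=\sqrt{1-\xi}\,a+\sqrt\xi\,a'$. Define $b'=-\sqrt\xi\,a+\sqrt{1-\xi}\,a'$ and
\begin{equation}
\beta=\eta_1+p_1\xi,\qquad
n=\frac{\sqrt{\eta_1(1-\xi)}\,a+\sqrt\xi\,a'}{\sqrt\beta},\qquad
n'=\frac{-\sqrt\xi\,a+\sqrt{\eta_1(1-\xi)}\,a'}{\sqrt\beta}.
\label{n}
\end{equation}
The pairs $(a,a')$, $(b,b')$ and $(n,n')$ are orthonormal bases of the same plane, and
\[
K_1n=\sqrt{\eta_1/\beta}\;b,\qquad K_1b'=\sqrt\beta\;n' .
\]
Let $\Pi$ project onto the orthogonal complement of this plane. Then $K_1Q_bK_1=\beta P_{n'}+\eta_1\Pi$, and therefore
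\begin{equation}
K_1Q_bK_1+p_1\xi\,Q_a=\beta\,Q_n+p_1\xi\,P_{a'} .
\label{Qn}
\end{equation}
We compose the two channels using (\ref{Aa}), the relation $\Tr(Q_bP_a)=\xi$, and (\ref{Qn}). The result is
\begin{equation}
\cA^b_{t_2}\circ\cA^a_{t_1}(X)=NXN^\dagger+EXE^\dagger+p_1\Tr(Q_aX)\,K_2P_aK_2+p_2\beta\,\Tr(Q_nX)\,P_b ,
\label{comp}
\end{equation}
where $N=K_2K_1$ and $E=\sqrt{p_1p_2\xi}\;|b\rangle\langle a'|$.

The operator $N$ describes no emission, and $E$ describes one emission in each period. We mix these two, using the unitary freedom of Kraus operators:
\[
G_1=cN-sE,\qquad G_2=sN+cE,\qquad c=\sqrt{p_1/p},\qquad s=\sqrt{\eta_1p_2/p}.
\]
Since $c^2+s^2=1$, we have $\Ad_N+\Ad_E=\Ad_{G_1}+\Ad_{G_2}$. Moreover,
\[
G_1a=\sqrt{\frac{p_1}{p}}\,K_2a,\qquad
G_2n=\sqrt{\frac{p_2}{p\beta}}\,(\eta_1+p_1\xi)\,b=\sqrt{\frac{p_2\beta}{p}}\;b .
\]
The right-hand side of (\ref{comp}) thus equals
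\[
G_1\big[X+p\Tr(Q_aX)P_a\big]G_1^\dagger+G_2\big[X+p\Tr(Q_nX)P_n\big]G_2^\dagger .
\]
Because $K_aa=a$ and $K_nn=n$, this is (\ref{key}) with $F_1=G_1K_a^{-1}$ and $F_2=G_2K_n^{-1}$.

Now let $d=2$. We have $a=\sqrt{1-\xi}\,b-\sqrt\xi\,b'$ and $a'=\sqrt\xi\,b+\sqrt{1-\xi}\,b'$. Using $s\sqrt{p_1p_2}=c\,p_2\sqrt{\eta_1}$, we find
\begin{align*}
F_1a&=c\,K_2a=c\big(\sqrt{1-\xi}\;b-\sqrt{\eta_2\xi}\;b'\big),\\
F_1a'&=\frac{c}{\sqrt{\eta_2}}\big(K_2a'-p_2\sqrt\xi\,b\big)=c\big(\sqrt{\eta_2\xi}\;b+\sqrt{1-\xi}\;b'\big).
\end{align*}
These vectors are orthogonal and have the same squared norm $c^2(1-p_2\xi)=1-w$, where $w=p_2\beta/p$. Hence $F_1^\dagger F_1=(1-w)I$. Taking the trace of (\ref{key}) gives
\[
\Tr\big[F_2^\dagger F_2\,\cA^n_t(X)\big]=w\Tr X=w\Tr\cA^n_t(X)
\]
for all $X$. The linear map $\cA_t^n$ is invertible, so $F_2^\dagger F_2=wI$.

Finally, let $R_1,R_2$ be the Bloch rotations of $V_1,V_2$. By (\ref{gad}), the zero-temperature identity is equivalent to the two equations
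\begin{align*}
T_b(t_2)\,T_a(t_1)&=(1-w)R_1T_a(t)+wR_2T_n(t),\\
p_1T_b(t_2)\,\hat a+p_2\hat b&=p\,\big[(1-w)R_1\hat a+wR_2\hat n\big].
\end{align*}
At polarization $\mu$, the first equation is unchanged and both sides of the second are multiplied by $\mu$. The identity therefore holds at every temperature.
\end{proof}

\subsection{Pulse sequences and continuous driving}

\begin{theorem}\label{T1}
Let $\Lambda_t$ be the evolution of one subsystem for a time $t$ under an arbitrary control.

\noindent(a) For a qubit at any temperature, there are finitely many unitaries $U_k,V_k$ and probabilities $w_k$ such that
\begin{equation}
\Lambda_t=\sum_k w_k\,\Ad_{V_k}\circ\,\cA_t\circ\Ad_{U_k}.
\label{mixq}
\end{equation}
(b) For a V-type atom of any dimension with equal rates at zero temperature, there are finitely many unitaries $U_k$ and operators $F_k$ such that
\begin{equation}
\Lambda_t=\sum_k \Ad_{F_k}\circ\,\cA_t\circ\Ad_{U_k}.
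\label{mixd}
\end{equation}
\end{theorem}

\begin{proof}
For a pulse sequence (\ref{seq}), we use induction on the number of periods. One period is covered by (\ref{conj}). Suppose that the evolution after the first period has been written as $\sum_i\Ad_{F_i}\circ\,\cA^{b_i}_{t-t_1}$. Compose it with $\cA^{a_1}_{t_1}$ and apply Lemma~\ref{L1} to each term. This gives a sum of the same form with total time $t$. For a qubit, every filter is a multiple of a unitary, and the weights sum to one because $\Lambda_t$ preserves the trace. Equation~(\ref{conj}) then yields (\ref{mixq}) or (\ref{mixd}).

For a general control, it remains to show that both sets of maps are closed. The maps (\ref{mixq}) form the convex hull of a compact set in a finite-dimensional space, and this hull is compact. The maps (\ref{mixd}) form the convex cone generated by the compact set of maps $\Theta=\Ad_F\circ\,\cA_t\circ\Ad_U$ with operator norm $\|F\|=1$. Since $\cA_t(I)\ge\eta I$, each generator has $\Tr\Theta(I)\ge\eta>0$. The convex hull of the generators is thus compact and excludes zero, so the cone is closed.
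\end{proof}

\subsection{Consequences for entanglement}

Let $\rho$ be any state of any number of subsystems, each of type (a) or (b). Their rates, and the temperatures of the qubits, may differ from one subsystem to another. For a product unitary $U$, let $\sigma_U(t)$ be the state obtained by applying $U$ at time zero and then letting the system decay freely. Let $\rho(t)$ be the state under arbitrary local controls.

\begin{corollary}\label{C1}
(i) If $\sigma_U(t)$ is separable for every $U$, then so is $\rho(t)$. The supremum of the lifetime over all controls therefore equals its supremum over single initial LUOs. The same holds with ``separable'' replaced by ``biseparable'' or by ``PPT across a given cut''.

\noindent(ii) If all the subsystems are qubits, and $\mathcal E$ is any convex function of the state that is invariant under LUOs, then
\begin{equation}
\mathcal E(\rho(t))\le\sup_U\,\mathcal E(\sigma_U(t)).
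\end{equation}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T1} to each subsystem and expand the tensor product. This writes $\rho(t)$ as a sum of locally filtered states $\sigma_{U_k}(t)$. Each property in (i) is preserved by local filters and by sums. For qubits, the sum is a convex combination and the filters are unitary, which gives (ii).
\end{proof}

Part (ii) covers concurrence, negativity, entanglement of formation, the fully entangled fraction and the maximal CHSH value. The best $U$ may depend on $t$ and on $\mathcal E$. By convexity, both parts also hold when the controls are chosen using shared randomness.

Theorem~\ref{T1} also settles the role of driving at finite temperature. For $\mu<1$, the undriven qubit channel is entanglement breaking exactly for $t\ge t_{\rm EB}$, where \cite{Gatto}
\begin{equation}
\cosh(\Gamma t_{\rm EB})=1+\frac{2}{1-\mu^2}.
\label{tEB}
\end{equation}
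By (\ref{mixq}), every controlled channel is then entanglement breaking too. So no driving, constant or time dependent, can postpone $t_{\rm EB}$. In particular, LUOs cannot avoid ESD between a thermally damped qubit and any other system. Likewise, the maximal two-qubit lifetime found in \cite{FFK} by optimizing the initial state cannot be exceeded by adding control.

\section{General qubit-qutrit entangled system}\label{S4}

We now take a qubit with rate $\Gamma$ and a V-type atom with $d\ge3$ and arbitrary rates, both at zero temperature. Two excited levels of the larger atom can shelter a qubit, because a decay leaves their span and nothing returns to it. This encoding is known; see, for example, Mascarenhas \emph{et al.}\ \cite{Masc}. We need it in the following form.

\begin{lemma}\label{L2}
Let $P_S$ project onto a proper subspace $S\subset\mathbb C^d$, and let $W$ be a unitary with $WS\perp|0\rangle$. For every $t$ there is a filter $R$ such that $\Ad_R\circ\,\cA_t\circ\Ad_W=\Ad_{P_S}$.
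\end{lemma}

\begin{proof}
Take $R=P_SW^\dagger M_0^{-1}$. Then $RM_0W=P_S$. For $j\ge1$ we have $RM_j=0$, since $R|0\rangle=P_SW^\dagger|0\rangle=0$.
\end{proof}

Let $\rho$ be an NPT state, and let $\rho^{T}$ denote its partial transpose on the larger atom. For an orthonormal basis $(g,e)$ of the qubit, define
\begin{equation}
A=\langle g|\rho^T|g\rangle,\quad B=\langle g|\rho^T|e\rangle,\quad D=\langle e|\rho^T|e\rangle,\qquad
Y_g(p)=\begin{pmatrix}A+pD&B\\ B^\dagger&D\end{pmatrix}.
\end{equation}
If only the qubit is damped, towards $g$, the partial transpose becomes $\Ad_{K_g\otimes I}(Y_g(p))$. The damped state is thus PPT exactly when $Y_g(p)\ge0$. Since $D\ge0$, the matrix $Y_g(p)$ increases with $p$. We set
\begin{equation}
p_g=\min\{p\ge0:\ Y_g(p)\ge0\},\qquad p_*=\sup_g\,p_g ,
\end{equation}
with $p_g=\infty$ if there is no such $p$. When $D$ is invertible, the Schur complement gives
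\begin{equation}
p_g=\text{largest eigenvalue of }\ D^{-1}\big(BD^{-1}B^\dagger-A\big).
\label{pg}
\end{equation}
Finding $p_*$ requires only a maximization over the Bloch sphere.

\begin{theorem}\label{T2}
Under every local control, $\rho(t)$ is PPT whenever $1-e^{-\Gamma t}\ge p_*$. There is a single LUO, applied at time zero and independent of $t$, for which $\rho(t)$ is NPT whenever $1-e^{-\Gamma t}<p_*$. In particular, the maximal lifetime of an entangled qubit-qutrit state is
\begin{equation}
\tau_{\max}=\begin{cases}-\Gamma^{-1}\ln(1-p_*),&p_*<1,\\ \infty,&p_*\ge1 .\end{cases}
\label{tau}
\end{equation}
It does not depend on the decay rates of the qutrit.
\end{theorem}

\begin{proof}
Suppose that $p=1-e^{-\Gamma t}\ge p_*$. Then $(\cA_t^g\otimes\mathrm{id})(\rho)$ is PPT for every $g$. By Theorem~\ref{T1}, the same is true for every controlled evolution of the qubit. The evolution of the other atom is a local channel and preserves PPT. This proves the first statement.

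For the second, we construct a basis $(g,e)$ and a vector $\psi=g\otimes x_1+e\otimes x_2$ such that
\begin{equation}
\langle\psi|Y_g(p)|\psi\rangle<0\qquad\text{for all }\ 0\le p<\min(p_*,1).
\label{wit}
\end{equation}
An invertible filter on the larger atom changes every $Y_g(p)$ by a congruence, so it affects neither $p_*$ nor the existence of $\psi$. For this construction we may therefore restrict to the support of the reduced state and assume $A+D=I$. There are three cases.

\emph{Case 1: $D$ is invertible for every $g$.} Then (\ref{pg}) is continuous in $g$, and the supremum is attained. For a maximizing $g$, choose $x_1\ne0$ with $(BD^{-1}B^\dagger-A)x_1=p_*Dx_1$, and put $x_2=-D^{-1}B^\dagger x_1$. This gives $\langle\psi|Y_g(p)|\psi\rangle=(p-p_*)\langle x_1|D|x_1\rangle$, and (\ref{wit}) follows.

\emph{Case 2: for some $g$ and some unit vector $y$, $Dy=0$ and $By\neq0$.} Put $x_1=-\epsilon By$ and $x_2=y$. For $p\le1$ we have $A+pD\le I$, so
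\[
\langle\psi|Y_g(p)|\psi\rangle\le(\epsilon^2-2\epsilon)\|By\|^2 .
\]
The choice $\epsilon=1$ gives (\ref{wit}).

\emph{Case 3: for some $g$ and some unit vector $y$, $Dy=0$ and $By=0$.} Let $\bar y$ be the complex conjugate of $y$. The vector $e\otimes\bar y$ has zero expectation value in $\rho\ge0$, so it lies in the kernel of $\rho$. Hence $B^\dagger y=0$ as well, and $Ay=y$. It follows that $\rho^T$ is the direct sum of $P_g\otimes P_y$ and an operator on $\mathbb C^2\otimes y^\perp$, which is again the partial transpose of a positive operator. The first summand contributes a positive block to $Y_{g'}(p)$ for every $g'$. We can remove it without changing $p_*$, and repeat the argument in one dimension less. The remainder stays NPT, so the process ends in case 1 or case 2.

Having found $\psi$, let $S$ be the span of $\bar x_1$ and $\bar x_2$. It is a proper subspace because $d\ge3$. Apply a unitary to the qubit that sends $g$ to $|0\rangle$, and a unitary to the other atom that sends $S$ into the excited levels. By Lemma~\ref{L2}, a local filter and a qubit rotation convert the resulting $\rho(t)$ into $(\cA_t^g\otimes\Ad_{P_S})(\rho)$. By (\ref{wit}), this operator is NPT for $1-e^{-\Gamma t}<p_*$. Local filters preserve PPT, so $\rho(t)$ is NPT as well. Equation~(\ref{tau}) follows because PPT and separability coincide in $2\otimes3$.
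\end{proof}

The proof uses the form of the Kraus operators (\ref{kraus}), but not the time dependence of the qutrit decay probabilities. It therefore also covers the choice of \cite{SS}, where these probabilities are $0.8p$ and $0.6p$.

\section{X-type qubit-qutrit entangled systems}\label{S5}

\subsection{Closed form of the maximal lifetime}

The states of \cite{SS} have a single coherence, which involves the qutrit levels $0$ and $2$. Free damping preserves this form. Level $1$ contributes a positive block to $Y_g(p)$ and can be ignored. After adjusting phases and, if necessary, relabelling the qubit levels, the rest of $\rho^T$ in the basis $|00\rangle,|02\rangle,|10\rangle,|12\rangle$ is
\begin{equation}
X=\begin{pmatrix}u_1&0&0&z\\0&u_2&0&0\\0&0&u_3&0\\z&0&0&u_4\end{pmatrix},\qquad z>0,\qquad u_1u_4<z^2\le u_2u_3 .
\label{X}
\end{equation}
The better of the choices $g=|0\rangle$ and $g=|1\rangle$ gives
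\begin{equation}
p_0=\frac{z^2-u_1u_4}{m},\qquad m=\min(u_1u_2,\,u_3u_4),
\label{p0}
\end{equation}
with $p_0=\infty$ if $m=0$. Thus $p_0\ge1$ implies that ESD can be avoided.

\begin{proposition}\label{P1}
If $p_0\le1$ and
\begin{equation}
z+\sqrt{u_1u_4}\ \ge\ \sqrt{u_2u_3},
\label{hyp}
\end{equation}
then $p_*=p_0$.
\end{proposition}

\begin{proof}
A diagonal phase on the qubit can be compensated by one on the qutrit. It therefore suffices to take $g=\sqrt{1-y}\,|0\rangle-\sqrt y\,|1\rangle$ and $e=\sqrt y\,|0\rangle+\sqrt{1-y}\,|1\rangle$, with $y\in[0,1]$. Put
\[
\Delta=u_1u_4-z^2,\qquad k=\Delta+u_2u_3>0,\qquad r=\sqrt{u_1u_2u_3u_4},\qquad h=2r-k .
\]
Since $h=z^2-(\sqrt{u_2u_3}-\sqrt{u_1u_4})^2$, condition (\ref{hyp}) says that $h\ge0$. The determinant of $D$ is
\[
\delta=\big(y\sqrt{u_1u_2}+(1-y)\sqrt{u_3u_4}\big)^2-y(1-y)h\ \ge\ m-y(1-y)h .
\]
The determinant of $Y_g(p)=X+p\,P_g\otimes D$ is quadratic in $p$. Its constant term is $\Delta u_2u_3$, and its leading coefficient is $\delta^2$. With $\operatorname{adj}X$ the adjugate matrix, its linear coefficient is
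\[
\Tr\big[(\operatorname{adj}X)(P_g\otimes D)\big]=k\big[y^2u_1u_2+(1-y)^2u_3u_4\big]+4y(1-y)r^2 .
\]
Collecting these terms gives
\begin{equation}
\det Y_g(p)=f(p\delta)+p\,y(1-y)\,h\,(2r+k),\qquad f(v)=(v+\Delta)(v+u_2u_3).
\label{det}
\end{equation}
Now set $p=p_0$. The function $f$ is convex, with $f(pm)=0$ and $f'(pm)=2pm+k>0$. Hence $f(p\delta)\ge-(2pm+k)\,p\,y(1-y)h$, and
\[
\det Y_g(p_0)\ \ge\ 2p_0\,y(1-y)\,h\,(r-p_0m)\ \ge\ 0,
\]
because $r\ge m$ and $p_0\le1$. The matrix $Y_g(p_0)$ is the partial transpose of a positive two-qubit operator. Such a matrix is positive semidefinite if and only if its determinant is non-negative \cite{ADH}. Thus $p_g\le p_0$ for all $g$.
\end{proof}

\subsection{State-I}

The first family of \cite{SS} is
\begin{equation}
\rho_{\rm I}=\frac x2\big(P_{00}+P_{01}+P_{11}+P_{12}\big)+\frac{1-2x}{2}\big(|02\rangle+|10\rangle\big)\big(\langle02|+\langle10|\big),
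\end{equation}
where $P_{ij}=|ij\rangle\langle ij|$ and we take $0<x<1/3$. Here $u_1=u_4=x/2$ and $u_2=u_3=z=(1-2x)/2$. Condition (\ref{hyp}) holds, and
\begin{equation}
p_0=\frac{(1-x)\,|1-3x|}{x\,(1-2x)} .
\label{pfam}
\end{equation}
ESD can therefore be avoided if and only if $x\le(5-\sqrt5)/10\approx0.276$. For larger $x$, no local unitary control keeps the state entangled beyond $p=p_0$.

Next, let $x=1/4$ and suppose that control starts at $p=p_n$, with qutrit decay probabilities $0.8p_n$ and $0.6p_n$. With $\kappa=(1-p_n)(1-0.6p_n)$, the state then has
\begin{gather*}
z^2=\frac{\kappa}{16},\qquad u_4=\frac\kappa8,\qquad u_1=\frac{5+20p_n+7p_n^2}{40},\\
u_1+u_3=\frac{15+17p_n}{40},\qquad u_2+u_4=\frac{3(1-0.6p_n)}{8}.
\end{gather*}
By (\ref{p0}), $p_0\ge1$ means that $z^2\ge u_4(u_1+u_3)$ or $z^2\ge u_1(u_2+u_4)$. The first inequality holds for $p_n\le5/17$, and the second only on a smaller interval. At $p_n=5/17$, condition (\ref{hyp}) holds strictly, as it reads $0.191+0.144>0.224$ to three decimals. So $p_*<1$ just above $5/17$. A still later start cannot help, since waiting is itself a control.

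Hence ESD is avoidable exactly for $p_n\le5/17\approx0.2941$. This is the best window found in \cite{SS} among nine permutations, and it is optimal among all controls.

\subsection{State-II}

The second family, for $1/3<x\le1/2$, is
\begin{equation}
\rho_{\rm II}=\frac x2\Big[\big(|00\rangle+|12\rangle\big)\big(\langle00|+\langle12|\big)+P_{01}+P_{11}\Big]+\frac{1-2x}{2}\big(P_{02}+P_{10}\big).
\end{equation}
After relabelling the qubit, $u_1=u_4=(1-2x)/2$ and $u_2=u_3=z=x/2$. Conditions (\ref{hyp}) and (\ref{pfam}) hold again. ESD can be avoided if and only if $x\ge(3-\sqrt5)/2\approx0.382$.

For $x=1/2$ and control starting at $p_n$, we have
\begin{gather*}
z^2=\frac\kappa{16},\qquad u_1=\frac{1.4\,p_n(1-p_n)}{4},\qquad u_4=\frac{p_n(1-0.6p_n)}{4},\\
u_1+u_3=\frac{1+2.2p_n}{4},\qquad u_2+u_4=\frac{1-0.6p_n}{4}.
\end{gather*}
Before the time of ESD, $p_0\ge1$ exactly for $p_n\le5/7$. At this point (\ref{hyp}) reads $0.101+0.085>0.153$. By the same argument as above, the window $p_n\le5/7\approx0.7143$ of \cite{SS} is optimal among all controls.

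\subsection{A state for which NOT operations are not optimal}

Permutations of levels do not always suffice. Take $(u_1,u_2,u_3,u_4,z)=(1,6,6,1,2)/14$, which violates (\ref{hyp}) and has $p_0=1/2$. Under NOT pulses on the qubit, only $\xi=0$ and $\xi=1$ occur in Lemma~\ref{L1}, and (\ref{n}) then produces no new axis. Any sequence of such pulses, with any control of the qutrit, therefore leaves a separable state at $p=1/2$.

For $y=1/2$, however, (\ref{det}) is proportional to $(45p/4-6)(45p/4+18)$. One Hadamard pulse on the qubit, with the qutrit levels $0,2$ moved to $1,2$, keeps the state entangled for all $p<8/15$.

\section{Generalization to qutrit-qutrit system}\label{S6}

For two V-type atoms, each with equal rates, Corollary~\ref{C1} already shows that single initial LUOs achieve the supremum of the lifetime for every state. This includes bound entangled states, for which the partial transpose gives no information.

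For arbitrary rates, Lemma~\ref{L2} can be used on both sides. Recall that a state is \emph{one-copy distillable} if its projection onto some product $S_A\otimes S_B$ of two-dimensional subspaces is entangled \cite{HHH98}. Every entangled pure state has this property.

\begin{proposition}\label{P2}
Let two V-type atoms of dimensions at least three decay at zero temperature with arbitrary rates. If their state is one-copy distillable at some time, then one LUO at that time keeps it one-copy distillable forever.
\end{proposition}

\begin{proof}
Send $S_A$ and $S_B$ into the excited levels. At any later time, the filters of Lemma~\ref{L2} return the original entangled projection onto $S_A\otimes S_B$. These filters have rank two, so the later state is one-copy distillable.
\end{proof}

Ali \cite{Ali} observed that LUOs can prevent the loss of distillability for certain two-qutrit states. Proposition~\ref{P2} applies to all one-copy distillable states.

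As an example, take the two-qutrit family of \cite{SS}, whose only coherence we read as connecting $|00\rangle$ and $|22\rangle$. The partial transpose can be negative only on the span of $|02\rangle$ and $|20\rangle$, so we choose $S_A=S_B=\operatorname{span}\{|0\rangle,|2\rangle\}$. Exchanging the levels $0$ and $1$ on \emph{both} qutrits then avoids ESD when done at any time before the negativity vanishes. With the one-sided exchange, Ref.~\cite{SS} reports avoidance only for $p_n\le0.0238$, while the negativity survives until $p=0.3636$.

\section{Summary and discussion}\label{S7}

We have compared a single LUO with all possible local unitary controls under amplitude damping. The results are collected in table~\ref{tab}. For qubits, and for V-type atoms with equal rates, every controlled evolution decomposes into single-pulse evolutions of the same duration. For a qubit and a qutrit with arbitrary rates, this leads to the exact lifetime (\ref{tau}) of every state. It also shows that there are entangled states whose sudden death no local unitary control can prevent.

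\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{4.6cm}|p{3.2cm}|p{6.3cm}|}
\hline
System and noise & Initial states & What one initial LUO achieves\\
\hline\hline
Any number of qubits, any temperature & All & The optimum of every convex entanglement measure at a given time\\
\hline
Any number of V-type atoms, equal rates & All & Entanglement at a given time, whenever any control achieves it\\
\hline
Qubit-qutrit, arbitrary rates & All & The maximal lifetime (\ref{tau}), which is infinite exactly when $p_*\ge1$\\
\hline
Qutrit-qutrit, arbitrary rates & One-copy distillable & Avoidance of ESD\\
\hline
\end{tabular}
\caption{\textit{Performance of a single LUO, compared with arbitrary local unitary control. The last three rows refer to zero temperature.}}
\label{tab}
\end{table}

In practice, two parties facing this noise should act once, as early as they can. They should choose the decay axis of a qubit by (\ref{pg}), and move the relevant two-dimensional subspace of a qutrit into its excited levels. Further pulses cannot extend the lifetime.

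Other protection schemes use resources outside this model. Dynamical decoupling \cite{VKL} and Zeno protection \cite{Zeno} act within the memory time of the bath and thereby change the effective dissipator. Theorem~\ref{T1} shows that, without such a change, a pulse train offers no advantage against qubit damping. Weak measurement and reversal \cite{Kim} filters the state before the noise acts and succeeds only with some probability. Such filtering, as well as feedback and encoding into auxiliary systems, is not covered by our bounds.

Some cases remain open. We have not determined the optimal control for two-qutrit states that are not one-copy distillable when the rates are unequal, or for qutrits at finite temperature. Additional pure dephasing is also outside the present analysis.

\end{document}
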